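# A short proof of the optimal strong functional representation lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently proved that the worst-case cost of simulating a channel with mutual information $I$ is $I+\ln I+1-\gamma+o(1)$ nats. We give short proofs of both halves of this theorem. The upper bound, with Li's exact non-asymptotic expression, follows from a union bound and the area under a power curve. The lower bound rests on one integration by parts. It holds for every $I>0$ and needs no error term.

## 1. Known results and what is new

Information is measured in nats, and a subscript 2 denotes bits, so $I_2=I/\ln 2$. Let $\gamma$ be Euler's constant and put
$$c=1-\gamma .$$
Let $X,Y$ take values in Polish spaces. We assume $I=I(X;Y)<\infty$, since otherwise the upper bounds are vacuous. The cost of one-shot channel simulation is
$$H^*(X\to Y)=\inf H(Y|Z),$$
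where the infimum is over all $Z$ independent of $X$ such that $Y$ is a function of $(X,Z)$.

Following Harsha et al. [1] and Braverman and Garg [2], Li and El Gamal [3] proved the *strong functional representation lemma*, $H^*_2\le I_2+\log_2(I_2+1)+4$. Their construction is the Poisson functional representation (PFR). Later improvements include $I_2+\log_2(I_2+5.22)+0.76$ by Li [4] and $I_2+\log_2(I_2+1)+2.45$ by Hill, Flamich, Alajaji and Linder [5, 6].

The optimal constant was found by Li [7]. Write
$$r=\frac{dP_{XY}}{d(P_X\otimes P_Y)},$$
and let $S\sim\mathrm{Exp}(1)$ be independent of $(X,Y)$. Li's *exponential functional information* is the conditional differential entropy $I_{\mathrm E}=h\big(r(X,Y)S/e\mid Y\big)$. The main result of [7] has two halves.

* **Upper bound** [7, Theorem 8]. The PFR satisfies
$$H(Y|Z)\le I_{\mathrm E}+1\le I+c+\Big(1+\frac1{I+c}\Big)\ln(I+c+1).$$
Also $H_2^*<I_2+\log_2(I_2+2)+1$ and $H_2^*<I_2+\log_2(I_2+4)+0.24$.
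* **Tightness** [7, Theorem 10]. For $I>2$, the supremum of $H^*$ over finite-valued pairs with mutual information $I$ exceeds $I+\ln I+c-12(\ln I)^2/I$.

The authors of [6] note that their coding argument also yields $H(Y|Z)\le I_{\mathrm E}+1$. To our knowledge, [7] contains the only previous proof of the optimal constant.

We prove the following two theorems, which imply all of these statements of Li.

**Theorem 1.** *Let $Z$ be the PFR, defined in §2.2. Then $Z$ is independent of $X$, $Y$ is a function of $(X,Z)$, and the following hold.*

*(a) The quantity $L=H(Y|Z)$ satisfies*
$$L\le I+c+\Big(1+\frac1{I+c}\Big)\ln(I+c+1).$$

*(b) In bits, $L_2<I_2+\log_2(I_2+2)+0.78$ and $L_2<I_2+\log_2(I_2+4)+0.23$.*

*(c) We have $H(Y|Z)\le I_{\mathrm E}+1$, and (a) and (b) also hold for $L=I_{\mathrm E}+1$.*

**Theorem 2.** *For every $I>0$ there are finite-valued $X,Y$ with $I(X;Y)=I$ and*
$$H^*(X\to Y)>I+\ln I+c .$$

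Together they give, for every $I>0$,
$$0<\sup_{I(X;Y)=I}H^*(X\to Y)-(I+\ln I+c)<\frac{2+\ln(I+2)}{I}.$$
In bits, the constant term is $(1-\gamma)\log_2e-\log_2\log_2e$.

The main contribution is the proofs, which §4 compares with those of [7]. The statements are also slightly stronger. Theorem 2 removes the error term and the restriction $I>2$. The remainder in the worst-case cost improves from $O((\ln I)^2/I)$ to $O((\ln I)/I)$, and the constants in (b) are smaller.

Beyond basic properties of entropy, we use only three textbook facts about Poisson processes [8, Chapters 2 and 5].

* **Marking.** A unit-rate Poisson process on $(0,\infty)$ with independent marks of law $Q$ is a Poisson process of intensity $dt\,Q(dy)$.
* **Mapping.** A restriction or measurable image of a Poisson process is Poisson, with the restricted or image intensity.
* **First moment.** The expected sum of a nonnegative function over the points is its integral against the intensity.

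## 2. The upper bound

### 2.1 An area lemma

**Lemma.** *Let $(T,W)$ be a random point of the strip $(0,\infty)\times(0,1)$, with $\ln T$ integrable. Suppose that*
$$\mathbb P\big((T,W)\in A\big)\le \operatorname{area}(A)\tag{1}$$
*for every Borel subset $A$ of the strip. Then for $0\le\beta<1$,*
$$\beta\,\mathbb E\ln(1/W)\le \mathbb E\ln T+1-\ln(1-\beta).$$

*Proof.* The part of the strip where $tw^\beta\le(1-\beta)s$ has area
$$\int_0^1(1-\beta)s\,w^{-\beta}\,dw=s.$$
So $V=TW^\beta/(1-\beta)$ satisfies $\mathbb P(V\le s)\le s$. That is, $V$ stochastically dominates a uniform variable on $(0,1)$. Hence
$$\mathbb E\ln V\ge\int_0^1\ln u\,du=-1,$$
which is the claim. In particular, $\mathbb E\ln(1/W)$ is finite. ∎

### 2.2 The construction

We recall the PFR of [3] and the proof that it works. Let $T_1<T_2<\cdots$ be a unit-rate Poisson process with independent marks $Y_k\sim P_Y$. Take $Z=(T_k,Y_k)_{k\ge1}$ independent of $X$, and put
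$$S_k=\frac{T_k}{r(X,Y_k)},\qquad K=\arg\min_k S_k,$$
discarding the points with $r(X,Y_k)=0$.

Given $X=x$, the points $(S_k,Y_k)$ form a Poisson process of intensity
$$ds\;r(x,y)P_Y(dy)=ds\;P_{Y|X=x}(dy).$$
This is a unit-rate process with independent marks of law $P_{Y|X=x}$. Its first point therefore has position $S_K\sim\mathrm{Exp}(1)$ and an independent mark $Y_K\sim P_{Y|X=x}$.

Thus $(X,Y_K)\sim P_{XY}$, and we may take $Y=Y_K$, a function of $(X,Z)$. Moreover, $S=S_K$ is independent of $(X,Y)$. Since $\mathbb E\ln S=-\gamma$, the selected time $T=T_K$ satisfies
$$T=r(X,Y)\,S,\qquad \mathbb E\ln T=I-\gamma. \tag{2}$$

### 2.3 Proof of Theorem 1(a)

Let $p_k=\mathbb P(K=k\mid Z)$. Let $U$ be uniform on $(0,1)$ and independent of everything else, and set $W=Up_K$. Since $Y$ is a function of $(K,Z)$,
$$\mathbb E\ln(1/W)=H(K|Z)+1\ge L+1 .$$
The bound $p_k\le1$ and the first-moment formula give
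$$\mathbb P\big((T,W)\in A\big)=\mathbb E\sum_k\int_0^{p_k}\mathbf 1_A(T_k,w)\,dw\le\int_0^1\mathbb E\sum_k\mathbf 1_A(T_k,w)\,dw=\operatorname{area}(A).$$
So the lemma and (2) give
$$\beta(L+1)\le I+c-\ln(1-\beta)\qquad(0\le\beta<1). \tag{3}$$
Put $\tau=I+c$ and take $\beta=\tau/(\tau+1)$. Then (3) reads
$$L\le\tau+(1+1/\tau)\ln(\tau+1).\qquad ∎$$

This completes the upper bound with the optimal constant. The next two subsections recover the supplementary assertions of Li's theorem.

### 2.4 Proof of Theorem 1(b)

Put $R=L-I$. Taking $\beta=L/(L+1)$ in (3) gives $R-c\le\ln(1+L)$. For any $a>c$, the inequality $1+x\le e^x$ at $x=R-a$ then gives
$$e^{R-c}\le I+1+R\le I+a+e^{R-a}.$$
Hence $e^R\le (I+a)/(e^{-c}-e^{-a})$. With $a=b\ln2$, this says
$$L_2\le I_2+\log_2(I_2+b)+\log_2\frac{\ln 2}{e^{-c}-2^{-b}} .$$
Now use $\ln2<0.694$ and $e^{-c}>0.655$. For $b=2$ the last fraction is less than $1.714<2^{0.78}$. For $b=4$ it is less than $1.172<2^{0.23}$. ∎

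### 2.5 Proof of Theorem 1(c)

By (2) and $P_{X|Y=y}(dx)=r(x,y)P_X(dx)$, the density of $T$ given $Y=y$ is
$$f(t|y)=\int e^{-t/r(x,y)}\,P_X(dx)\le1,$$
where $e^{-t/0}=0$. Put $F=f(T|Y)$. Then $I_{\mathrm E}+1=h(T|Y)=\mathbb E\ln(1/F)$.

Conditioning on $Z$ and using the first-moment formula, we get
$$\mathbb E[F/p_K]\le\mathbb E\sum_k f(T_k|Y_k)=1 .$$
Taking expectations in $\ln(1/p_K)\le\ln(1/F)+F/p_K-1$ gives
$$H(Y|Z)\le H(K|Z)\le I_{\mathrm E}+1.$$

Given $Y=y$, the point $(T,UF)$ is uniform on the region under the graph of $f(\cdot|y)$. This region lies in the strip and has area one, so (1) holds with $W=UF$. The lemma gives (3) with $L=I_{\mathrm E}+1$, and (a) and (b) were deduced from (3) alone. ∎

## 3. The lower bound: proof of Theorem 2

Fix $I>0$. Let $\Theta\in(0,1)$ have distribution function $\theta^{1/I}$, so that $\mathbb E\ln(1/\Theta)=I$. Given $\Theta$, form a random set $B$ by including each positive integer independently with probability $\Theta$. Let $M=\min B$.

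**Step 1: $H(M)>I+\ln I+c$.** Write $q_n=\mathbb P(M=n)$ and $G_n=\mathbb P(M>n)$. For $n\ge1$, integration by parts gives
$$G_n=\int_0^1(1-\theta)^n\,d(\theta^{1/I})=n\int_0^1\theta^{1/I}(1-\theta)^{n-1}\,d\theta=I\,n\,q_n. \tag{4}$$
Therefore
$$H(M)=\mathbb E\ln(1/q_M)=\ln I+\mathbb E\ln M+\mathbb E\ln(1/G_M).$$

The sequence $\sum_{j<n}1/j-\ln n$ increases strictly to $\gamma$. Using (4) again,
$$\mathbb E\ln M+\gamma>\mathbb E\sum_{j<M}\frac1j=\sum_{j\ge1}\frac{G_j}{j}=I\sum_{j\ge1}q_j=I .$$
The remaining term is an upper Riemann sum:
$$\mathbb E\ln(1/G_M)=\sum_{n\ge1}(G_{n-1}-G_n)\ln(1/G_n)\ge\int_0^1\ln(1/u)\,du=1 .$$
Adding these bounds proves the claim.

**Step 2: a finite pair with $I(X;Y)\le I$.** Let $Y$ be uniform on $[k]=\{1,\dots,k\}$ and independent of $(\Theta,B)$. Put
$$X=\{Y\}\cup(B\cap[k]).$$
Let $\mu_\theta$ be the law of $B\cap[k]$ given $\Theta=\theta$. Given $Y=y$ and $\Theta=\theta$, the law of $X$ is $\mu_\theta$ conditioned on the set containing $y$. That event has probability $\theta$, so this law has relative entropy $\ln(1/\theta)$ from $\mu_\theta$. Since $Y$ and $\Theta$ are independent,
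$$I(X;Y)\le I(X;Y|\Theta)\le\mathbb E\,D\big(P_{X|Y,\Theta}\,\|\,\mu_\Theta\big)=\mathbb E\ln(1/\Theta)=I .$$

**Step 3: $H(Y|Z)\ge H(\min X)$ for every $Z$ independent of $X$.** Condition on $Z=z$ and write $\pi_y=\mathbb P(Y=y\mid Z=z)$. For almost every $z$, the set $X$ keeps its unconditional law, which is invariant under permutations of $[k]$. We may therefore relabel $[k]$ so that $\pi_1\ge\dots\ge\pi_k$. Since $Y\in X$, we have $\pi_Y\le\pi_{\min X}$. Cross-entropy is at least entropy, so
$$H(Y|Z=z)\ge\mathbb E\ln(1/\pi_{\min X})\ge H(\min X).$$

**Step 4: conclusion.** As $k\to\infty$, the variable $\min X=\min(Y,M)$ converges in law to $M$. Fatou's lemma gives $\liminf_k H(\min X)\ge H(M)$. By Step 1, we can fix $k$ with $H(\min X)>I+\ln I+c$.

To make the mutual information exactly $I$, take an independent finite-valued $N$ with $H(N)=I-I(X;Y)$. The pair $X'=(X,N)$, $Y'=(Y,N)$ has $I(X';Y')=I$. Any $Z$ independent of $X'$ is independent of $X$, so Step 3 gives $H(Y'|Z)\ge H(Y|Z)\ge H(\min X)$. Hence
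$$H^*(X'\to Y')\ge H(\min X)>I+\ln I+c.\qquad ∎$$

## 4. Comparison and credit

**Upper bound.** The proof in [7] has three stages after the construction:

1. The Mecke equation and Jensen's inequality bound $H(K|Z)$ by a differential entropy.
2. A maximum-entropy estimate for bounded densities with a logarithmic moment constraint is proved using a piecewise test density.
3. The inverse of $t-\ln(1+t)$ is estimated.

The area lemma and §2.3 replace all three stages. They use no differential entropy and no auxiliary information measure. Once (2) is known, the only property of the Poisson process they use is that it has on average one point per unit length. The numerical bounds, which [7] verifies by interval arithmetic, follow here from $1+x\le e^x$.

The PFR and the identity $T=r(X,Y)S$ come from [3]. The benefit of bounding $H(K|Z)$ rather than $H(K)$ was shown in [5, 7]. Adding a uniform height under a graph is the standard device of rejection sampling, and it also underlies the layered entropies of [4, 9]. A comparison with $\int_0^1\ln u\,du$ is used for a related inequality by Goc and Flamich [10, Lemma IV.1].

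**Lower bound.** The random set $B$, the reduction to $\min X$, the passage to the limit and the padding by $N$ are Li's [7]. We change three things:

1. Identity (4), which is the classical hazard-rate formula for the Yule–Simon law of $M$, splits $H(M)$ exactly into three terms. This replaces the product expansion, Taylor estimates and truncation in [7], and it removes the error term.
2. Planting $Y$ in the set gives $I(X;Y)\le I$ for every $k$. This replaces a concentration argument and the separate treatment of the empty set.
3. A cross-entropy bound replaces majorization and Schur concavity.

## References

[1] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory* 56 (2010).

[2] M. Braverman and A. Garg, "Public vs private coin in bounded-round information," *ICALP*, 2014.

[3] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory* 64 (2018); arXiv:1701.02827.

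[4] C. T. Li, "Discrete layered entropy, conditional compression and a tighter strong functional representation lemma," arXiv:2501.13736. The bound is quoted as stated in [7].

[5] S. Hill, F. Alajaji, T. Linder and G. Flamich, "Rejection sampling is optimal for relative entropy coding," arXiv:2604.23076 (2026).

[6] G. Flamich, S. Hill, F. Alajaji and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279 (2026).

[7] C. T. Li, "The optimal constant for one-shot channel simulation and strong functional representation lemma," arXiv:2611.13397 (2026).

[8] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[9] M. Hegazy and C. T. Li, "Randomized quantization with exact error distribution," *IEEE Information Theory Workshop*, 2022.

[10] D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," arXiv:2401.16579 (2024).
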